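\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\off}[2]{\mathcal{O}\big(L^{#1}-L^{#2}\big)}
\newcommand{\gro}[3]{\mathcal{G}_{#1}\big(L^{#2}-L^{#3}\big)}

\begin{document}

\title[Off-diagonal estimates and Gaussian growth]{Off-diagonal estimates on
balls and Gaussian growth of averages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Auscher and Martell proved that off-diagonal estimates on balls in a space of
homogeneous type imply uniform $L^p$ bounds and are stable under composition.
We give a short proof of this theorem. The estimates turn out to be equivalent
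to one inequality between norms that measure the Gaussian growth of averages
over concentric balls, and two such inequalities compose by substitution. No
covering lemma is needed. The exponents obtained are never larger than the
original ones, and one of the three conditions in the definition is seen to
follow from the other two.
\end{abstract}

\maketitle

\begin{quote}
{\scriptsize\tableofcontents}
\end{quote}

\section{Introduction}

In time $t$, a diffusion carries very little across a distance much larger
than $\sqrt t$. In the $L^2$ form that goes back to Gaffney \cite{Gaf}, this
principle reads
$$
\|T_t(\chi_E f)\|_{L^2(F)}\le C\,e^{-c\,d^2(E,F)/t}\,\|f\|_{L^2(E)}.
$$
Such inequalities survive composition, as one sees by cutting the intermediate
function halfway between $E$ and $F$ \cite[Lemma 2.3]{HM}. It is harder to
record at the same time a gain of integrability from $L^p$ to $L^q$, in a space
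where the volume of a ball depends on its center. For this purpose Auscher and
Martell \cite{AM} introduced off-diagonal estimates on balls. These are three
inequalities between averages: from a ball to itself, from an annulus to the
ball, and from the ball to an annulus. The radius is independent of $t$. Their
main result \cite[Theorem 2.3]{AM} says that these estimates imply uniform
boundedness on $L^p$ and are stable under composition, with explicit exponents.

The proof in \cite{AM} rests on two covering lemmas, a summation lemma and two
lemmas that extend the estimates to other sets. The three inequalities for the
composition are then checked one at a time, by estimating eight terms. Another
route starts from the generalized Gaussian estimates of Blunck and Kunstmann,
which involve two balls of radius exactly $\sqrt t$ and are equivalent to
annular estimates at that scale \cite[Proposition 2.1]{BK}. Two-ball estimates
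are composed by bounding a convolution sum over a covering of the space; see
Frey and Kunstmann \cite[Proposition 3.7]{FK} and Bernicot, Coulhon and Frey
\cite[Section 2.2]{BCF}. One must then return to balls of arbitrary radius, as
in Kunstmann and Uhl \cite[Lemma 2.5]{KU}. This last step costs a power of the
radius dictated by the dimension of the space and not by the two factors, so
the exponents of \cite{AM} would require a further argument.

We propose to change the norm instead. To a ball $B$ and a number $a>0$ we
attach
$$
N_{p,a}(f,B)=\sup_{\lambda\ge1}\,e^{-a\lambda^2}
\Big(\frac1{\mu(\lambda B)}\int_{\lambda B}|f|^p\,d\mu\Big)^{1/p}.
$$
Off-diagonal estimates on balls amount to saying that, for $B$ of radius at
least $\sqrt t$, each $N_{q,a}(T_tf,B)$ is controlled by some $N_{p,b}(f,B)$.
The same ball appears on both sides and there is no condition on the support of
$f$. Stability under composition is then immediate, and what remains is a short
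verification of the equivalence, which concerns a single operator. Its only
tools are the doubling condition and Tonelli's theorem.

The ingredients have a history. That the heat flow acts on functions of
Gaussian growth, with a loss in the rate, is a classical theme going back to
Tychonoff \cite{Ty}; see \cite{RR} for a treatment by weighted norms. Weighted
suprema of integrals over large balls were used for the porous medium equation
in \cite{BCP}, and trading decay for boundedness with exponential weights is
the idea of Davies' method \cite{Da}. The expansion \eqref{eq:expansion} and
Lemma \ref{lemma:average} below are standard; see \cite[Section 2.1]{BM} and
\cite[Fact 2.1]{KU}. The contribution of this note is the characterization in
Proposition \ref{prop:growth}, which we have not found in the literature, and
the resulting proof. None of the results just quoted is assumed.

Section \ref{sec:ode} recalls the definition and states the theorem. In Section
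\ref{sec:growth} we introduce the growth estimates and compare the two notions.
All proofs are in Section \ref{sec:proofs}.

\section{Off-diagonal estimates on balls}\label{sec:ode}

\subsection{Setting and notation}

As in \cite{AM}, $(\X,d)$ is a metric space and $\mu$ is a Borel measure such
that
$$
0<\mu(B(x,2\rho))\le C_0\,\mu(B(x,\rho))<\infty,
\qquad x\in\X,\quad \rho>0.
$$
Balls are open and come with a center and a radius $\rho_B$, and $\lambda B$ is
the concentric ball of radius $\lambda\rho_B$. With $D=\log_2C_0$ we have
$\mu(\lambda B)\le C_0\lambda^D\mu(B)$ for $\lambda\ge1$. Any family of
disjoint balls is countable, so $\X$ is separable. Put $C_1(B)=4B$ and
$C_j(B)=2^{j+1}B\setminus2^jB$ for $j\ge2$, and let
$\Upsilon(s)=\max\{s,1/s\}$.

For $1\le p\le\infty$ we write $L^p=L^p(\mu)$ and
$$
\av{f}{p,B}=\mu(B)^{-1/p}\,\|\chi_Bf\|_p .
$$
If $\lambda\ge1$, then
\begin{align}
\av{f}{p,B}&\le (C_0\lambda^{D})^{1/p}\,\av{f}{p,\lambda B}
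&&\text{for all $f$},\label{eq:up}\\
\av{f}{p,\lambda B}&\le\av{f}{p,B}
&&\text{if $f$ vanishes outside $B$}.\label{eq:down}
\end{align}
Constants implicit in $\lesssim$ never depend on $t$, $f$, $j$, or the points
and balls involved.

\subsection{Definition and comments}

The following is \cite[Definition 2.1]{AM}, where an average over $C_j(B)$ is
normalized by $\mu(2^{j+1}B)$.

\begin{defi}\label{defi:off}
Let $1\le p\le q\le\infty$ and $\theta_1,\theta_2\ge0$. We write
$T_t\in\off{p}{q}$ with exponents $(\theta_1,\theta_2)$ if there is $c>0$ such
that, for all $t>0$, all balls $B$ of radius $\rho$, all $j\ge2$ and all $f$,
\begin{align}
\av{T_t(\chi_Bf)}{q,B}
&\lesssim\Upsilon\big(\rho/\sqrt t\,\big)^{\theta_2}\,\av{f}{p,B},
\label{eq:BB}\\
\av{T_t(\chi_{C_j(B)}f)}{q,B}
&\lesssim\omega_j\,\av{\chi_{C_j(B)}f}{p,2^{j+1}B},
\label{eq:CB}\\
\av{\chi_{C_j(B)}T_t(\chi_Bf)}{q,2^{j+1}B}
&\lesssim\omega_j\,\av{f}{p,B},
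\label{eq:BC}
\end{align}
where $\omega_j=2^{j\theta_1}\,\Upsilon\big(2^j\rho/\sqrt t\,\big)^{\theta_2}\,
e^{-c\,4^j\rho^2/t}$.
\end{defi}

\noindent\textit{Comments.}
\begin{enumerate}
\item The estimates persist when either exponent is increased. In particular it
is harmless to allow the value $0$.

\item As in \cite{AM}, the domain of $T_t$ may be any space of functions that
is stable under multiplication by indicator functions. Estimates for a
composition refer to the functions on which it is defined. For Banach space
valued functions, read norms for absolute values throughout.

\item Sublinearity of $T_t$ is used only in the form
\begin{equation}\label{eq:sub}
|T_tf|\le\sum_{j\ge1}|T_t(\chi_{C_j(B)}f)|\quad\text{a.e., for every ball $B$},
\end{equation}
and this is what the word means below. The same convention is implicit in
\cite{AM}, where \eqref{eq:sub} is the first step in the proofs of Theorem
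2.3$(a)$ and Lemma 6.6. It follows from finite subadditivity if $f$ has bounded
support, or if $T_t$ is bounded on some $L^s$, $s<\infty$, containing its
domain.\footnote{The convention cannot be dropped. On $L^2(\mathbb R)$ let
$S_t=e^{t\Delta}$. By analyticity, $S_1f$ has unbounded support when
$0\ne f\in L^2(0,1)$. A Hamel basis therefore gives a linear functional
$\Lambda$ that vanishes on functions of bounded support and for which
$\Lambda\circ S_1$ is unbounded on $L^2(0,1)$. The operators
$T_tf=\Lambda(f)\chi_{(0,1)}$ satisfy \eqref{eq:BB}--\eqref{eq:BC} trivially,
yet both conclusions of Theorem \ref{theor:main} fail.}
\end{enumerate}

\subsection{Uniform boundedness and stability under composition}

\begin{theor}\label{theor:main}
Let $\{T_t\}_{t>0}$ and $\{S_t\}_{t>0}$ be families of sublinear operators and
let $1\le p\le q\le r\le\infty$.
\begin{enumerate}
\item[$(a)$] If $T_t\in\off{p}{p}$, then $\|T_tf\|_p\lesssim\|f\|_p$ uniformly
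in $t>0$.

\item[$(b)$] If $T_t\in\off{q}{r}$ with exponents $(\theta_1,\theta_2)$ and
$S_t\in\off{p}{q}$ with exponents $(\gamma_1,\gamma_2)$, then
$T_t\circ S_t\in\off{p}{r}$ with exponents
$$
\big(D/r,\ \max\{\theta_2+\gamma_2,\,D/r\}\big).
$$
\end{enumerate}
\end{theor}

The exponents in \cite[Theorem 2.3]{AM} are
$$
\alpha_1=\max\{\theta_1,\gamma_1,D/r\},\qquad
\alpha_2=\max\{\theta_1,\theta_2\}+\max\{\gamma_1+D/q,\gamma_2\},
$$
with $\alpha_2$ slightly enlarged if $\theta_1=\theta_2$ or
$\gamma_1+D/q=\gamma_2$. We have $\alpha_1\ge D/r$,
$\alpha_2\ge\theta_2+\gamma_2$ and $\alpha_2\ge D/q\ge D/r$. By Comment 1,
Theorem \ref{theor:main} thus contains that result, and no enlargement is
needed. The two parts are proved in Sections \ref{sec:proof-a} and
\ref{sec:proof-b}.

\section{Gaussian growth estimates}\label{sec:growth}

Recall that
$$
N_{p,a}(f,B)=\sup_{\lambda\ge1}\,e^{-a\lambda^2}\,\av{f}{p,\lambda B}
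\in[0,\infty].
$$

\begin{defi}\label{defi:growth}
Let $1\le p\le q\le\infty$ and $\theta\ge0$. For a family of operators
$\{U_t\}_{t>0}$, not necessarily sublinear, we write
$U_t\in\gro{\theta}{p}{q}$ if for every $a>0$ there are $b,C>0$ such that
\begin{equation}\label{eq:growth}
N_{q,a}(U_tf,B)\le C\,\big(\rho_B/\sqrt t\,\big)^{\theta}\,N_{p,b}(f,B)
\end{equation}
for all $t>0$, all $f$ in the domain of $U_t$ and all balls $B$ with
$\rho_B\ge\sqrt t$.
\end{defi}

\begin{prop}\label{prop:growth}
Let $1\le p\le q\le\infty$.
\begin{enumerate}
\item[$(i)$] If the operators $T_t$ are sublinear and satisfy \eqref{eq:BB} and
\eqref{eq:CB} whenever $\rho\ge\sqrt t$, then $T_t\in\gro{\theta_2}{p}{q}$.

\item[$(ii)$] If $U_t\in\gro{\theta}{p}{q}$, then $U_t\in\off{p}{q}$ with
exponents $\big(D/q,\max\{\theta,D/q\}\big)$.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{sec:proof-growth}.

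\begin{remark}
Combining $(i)$ and $(ii)$ shows that, up to the values of the constants and
exponents, Definition \ref{defi:off} is unchanged for sublinear operators if
one omits \eqref{eq:BC} and all balls of radius less than $\sqrt t$. It also
shows that one can always take $\theta_1=D/q$, provided $\theta_2\ge D/q$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

Replacing $d$ by $d/\sqrt t$ divides all radii by $\sqrt t$ and does not change
$C_0$. In Sections \ref{sec:proof-a} and \ref{sec:proof-growth} we may
therefore take $t=1$, and we write $T=T_1$ and $U=U_1$.

Suppose that $T$ is sublinear and satisfies \eqref{eq:BB} and \eqref{eq:CB} for
radii at least $1$, and let $B$ have radius $\rho\ge1$. In \eqref{eq:sub},
estimate the term $j=1$ by \eqref{eq:up} and by \eqref{eq:BB} on $4B$, and the
other terms by \eqref{eq:CB}. This gives
\begin{equation}\label{eq:expansion}
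\av{Tf}{q,B}\lesssim\rho^{\theta_2}\Big(\av{f}{p,4B}
+\sum_{j\ge2}2^{j(\theta_1+\theta_2)}\,e^{-c\,4^j\rho^2}\,
\av{f}{p,2^{j+1}B}\Big).
\end{equation}

\subsection{Proof of Theorem \ref{theor:main}: Part $(a)$}\label{sec:proof-a}

Set $A_{p,s}f(y)=\av{f}{p,B(y,s)}$.

\begin{lemma}\label{lemma:average}
For $1\le p\le\infty$, $s>0$ and measurable $f$,
$$
C_0^{-1/p}\,\|f\|_p\le\|A_{p,s}f\|_p\le C_0^{1/p}\,\|f\|_p .
$$
\end{lemma}

Apply \eqref{eq:expansion} with $q=p$ to the balls $B(y,1)$ and take $L^p$
norms in $y$. By the lemma,
$$
\|Tf\|_p\lesssim\|A_{p,1}(Tf)\|_p
\lesssim\sum_{j\ge1}2^{j(\theta_1+\theta_2)}\,e^{-c\,4^j}\,
\|A_{p,2^{j+1}}f\|_p\lesssim\|f\|_p ,
$$
which is $(a)$.

\begin{proof}[Proof of Lemma \ref{lemma:average}]
For $p<\infty$, Tonelli's theorem gives
$$
\|A_{p,s}f\|_p^p=\int_\X|f(z)|^p
\Big(\int_{B(z,s)}\frac{d\mu(y)}{\mu(B(y,s))}\Big)\,d\mu(z).
$$
When $d(y,z)<s$, each of $B(y,s)$ and $B(z,s)$ lies in the double of the other.
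So the inner integral is between $C_0^{-1}$ and $C_0$. For $p=\infty$ the upper
bound is clear. If $\{|f|>\alpha\}$ has positive measure, then by separability
so has its intersection with some ball of radius $s/2$, and
$A_{\infty,s}f>\alpha$ on that ball. This gives the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{theor:main}: Part $(b)$}\label{sec:proof-b}

By Proposition \ref{prop:growth}$(i)$, we have $T_t\in\gro{\theta_2}{q}{r}$ and
$S_t\in\gro{\gamma_2}{p}{q}$. Given $a>0$, use \eqref{eq:growth} for $T_t$ and
then for $S_t$. We obtain $b,b'>0$ such that, whenever $\rho_B\ge\sqrt t$,
$$
N_{r,a}(T_tS_tf,B)
\lesssim\Big(\frac{\rho_B}{\sqrt t}\Big)^{\theta_2}N_{q,b}(S_tf,B)
\lesssim\Big(\frac{\rho_B}{\sqrt t}\Big)^{\theta_2+\gamma_2}N_{p,b'}(f,B).
$$
Thus $T_t\circ S_t\in\gro{\theta_2+\gamma_2}{p}{r}$, and Proposition
\ref{prop:growth}$(ii)$ gives $(b)$.\qed

\subsection{Proof of Proposition \ref{prop:growth}}\label{sec:proof-growth}

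\begin{proof}[Proof of $(i)$]
Given $a>0$, put $b=\min\{a/17,\,c/8\}$. Let $B$ have radius $\rho\ge1$ and set
$N=N_{p,b}(f,B)$, so that $\av{f}{p,\sigma B}\le e^{b\sigma^2}N$ for all
$\sigma\ge1$. For $\lambda\ge1$, the expansion \eqref{eq:expansion} on the ball
$\lambda B$ yields
$$
\av{Tf}{q,\lambda B}\lesssim(\lambda\rho)^{\theta_2}\,N\,
\Big(e^{16b\lambda^2}+\sum_{j\ge2}2^{j(\theta_1+\theta_2)}\,
e^{(4b-c)\,4^j\lambda^2}\Big).
$$
The series is bounded uniformly in $\lambda$ because $4b-c\le-c/2$. Moreover
$\lambda^{\theta_2}e^{16b\lambda^2}\lesssim e^{a\lambda^2}$. Hence
$N_{q,a}(Tf,B)\lesssim\rho^{\theta_2}N$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Put $\kappa=\max\{\theta,D/q\}$. Take $a=1$ in \eqref{eq:growth} and keep only
$\lambda=1$ on the left. There is then $b>0$ such that
\begin{equation}\label{eq:local}
\av{Uf}{q,B}\lesssim\rho_B^{\theta}\,N_{p,b}(f,B)
\qquad\text{whenever }\rho_B\ge1.
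\end{equation}
Fix a ball $B=B(x,\rho)$ of arbitrary radius.

We begin with \eqref{eq:BB}. Let $f$ vanish outside $B$, and set
$R=\max\{\rho,1\}$ and $B'=B(x,R)$. By \eqref{eq:down},
$N_{p,b}(f,B')\le\av{f}{p,B}$. So \eqref{eq:up} and \eqref{eq:local} give
\begin{equation}\label{eq:on}
\av{Uf}{q,B}\lesssim(R/\rho)^{D/q}\,R^{\theta}\,\av{f}{p,B}
\le\Upsilon(\rho)^{\kappa}\,\av{f}{p,B}.
\end{equation}

We prove \eqref{eq:CB} and \eqref{eq:BC} together. Let $j\ge2$, $s=2^j\rho$ and
$B^*=2^{j+1}B=B(x,2s)$. Let $E$ and $F$ be the sets $B$ and $C_j(B)$, in either
order. Both lie in $B^*$, and $d(E,F)\ge s-\rho\ge3s/4$. Let $f$ vanish outside
$E$ and put $g=\chi_F\,Uf$. We claim that
\begin{equation}\label{eq:claim}
\av{g}{q,B^*}\lesssim\Upsilon(s)^{\kappa}\,e^{-bs^2/4}\,\av{f}{p,B^*}.
\end{equation}
For $E=C_j(B)$, this and \eqref{eq:up} give \eqref{eq:CB}. For $E=B$, this and
\eqref{eq:down} give \eqref{eq:BC}. In both cases the exponents
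$(D/q,\kappa)$ work, with $c=b/4$.

If $s\le4$, then \eqref{eq:claim} follows from \eqref{eq:on} for the ball
$B^*$. Suppose that $s>4$, and let $y$ be a point such that $B(y,1)$ meets $F$.
Then $d(x,y)<3s$ and $d(y,E)\ge s/2$. For $\lambda\le s/2$, the function $f$
vanishes on $B(y,\lambda)$. For $\lambda>s/2$, we have
$B^*\subset B(y,10\lambda)$, so $\mu(B^*)\lesssim\mu(B(y,\lambda))$ and
$\av{f}{p,B(y,\lambda)}\lesssim\av{f}{p,B^*}$. Hence, by \eqref{eq:local},
$$
A_{q,1}g(y)\lesssim N_{p,b}\big(f,B(y,1)\big)
\lesssim e^{-bs^2/4}\,\av{f}{p,B^*}.
$$
All these points $y$ lie in $2B^*$, and $A_{q,1}g$ vanishes at every other
point. Lemma \ref{lemma:average} now gives
$$
\|g\|_q\lesssim\|A_{q,1}g\|_q
\lesssim\mu(2B^*)^{1/q}\,e^{-bs^2/4}\,\av{f}{p,B^*},
$$
and \eqref{eq:claim} follows by doubling.
\end{proof}

\end{document}
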